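\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\taumax}{\tau_{\max}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{On the mixing properties of $mx \bmod 1$ composed with a
permutation: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(x)=mx \bmod 1$, and let $\sigma$ permute $N$ equal subintervals
of $[0,1)$. Byott, Holland and Zhang showed that $\sigma\circ f$ is
mixing for every $\sigma$ if $m\nmid N$, and for almost every $\sigma$
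as $N\to\infty$. For $N>m$ coprime to $m$, they found the worst mixing
rate to be $\sin(m\pi/N)/(m\sin(\pi/N))$. We give short, self-contained
proofs of both theorems. The first follows from the equality case of
the Cauchy--Schwarz inequality and a direct count, which also improves
their bound on the proportion of non-mixing permutations. The second
follows from one formula for the transfer operator on step functions
and the triangle inequality on a sphere. We use neither Fredholm
determinants nor any general theorem on the spectra of transfer
operators.
\end{abstract}

\section{Introduction}

A material can be mixed by stretching and folding it, or by cutting it
up and shuffling the pieces, and it is natural to ask how the two
mechanisms interact. For an expanding interval map, the question can be
put in terms of the transfer operator acting on functions of bounded
variation \cite{BG,Keller}. The \emph{mixing rate} is the supremum of
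the moduli of the spectral values other than $1$. The nearer it is to
$1$, the more slowly a density may approach equilibrium.

Ashwin, Nicol and Kirkby \cite{ANK} found numerically that shuffling
can accelerate diffusion. Byott, Holland and Zhang \cite{BHZ} showed
that it cannot accelerate the map $f(x)=mx\bmod 1$. They composed $f$
with a permutation $\sigma$ of $N$ equal subintervals and proved two
main theorems, one on how often $\sigma\circ f$ is mixing and one
giving its worst mixing rate. Byott, Lin and Zhang \cite{BLZ} extended
the study to maps of slope $\pm m$. They reproved the first part of the
first theorem and removed a coprimality hypothesis from the second,
taking the spectral reduction and the main eigenvalue calculation from
\cite{BHZ}. Bordenave, Qiu and Zhang \cite{BQZ} used the trace method to
obtain the deeper result that a random permutation has mixing rate at
most $m^{-1/2}+o(1)$ with high probability.

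In this paper we prove both theorems of \cite{BHZ} from the
definitions. The original proof of the first studies the growth of
subsets of $\Z/N\Z$, passes to stabilisers of block decompositions, and
estimates a sum over all partitions of an integer by induction. We
observe instead that, if $\sigma\circ f$ is not mixing, then
$u\circ\sigma\circ f=\lambda u$ for a non-constant step function $u$.
Such a function has period $1/m$ and jumps only at multiples of $1/N$,
so $m$ divides $N$. When it does, $u$ can be normalised so that its
values are described by just two integers, and the sum to be estimated
is bounded by a product of two elementary sums. This improves the bound
$11(2e/\ell)^{m-1}$ of \cite{BHZ} on the proportion of non-mixing
permutations to $11/\ell^{m-1}$, where $N=m\ell$.

The original proof of the second theorem uses Keller's formula for the
essential spectral radius \cite{Keller}, Mori's Fredholm determinants
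\cite{Mori}, a reduction from matrices of order $Nm$ to matrices of
order $N$, and the spectra of circulant and anticirculant matrices.
Here one estimate and one series reduce the spectral problem directly
to step functions. A single identity, \eqref{key} below, then gives
both the upper bound and explicit extremal permutations. The
trigonometric inequality needed for the bound is proved on a sphere,
without calculus or separate cases.

Several ingredients come from earlier work. From \cite{BHZ} we keep the
idea of bounding eigenvalues by a Euclidean operator norm, which is
unchanged by permutations and can be computed with roots of unity. Our
extremal permutations correspond to their circulant and anticirculant
matrices. Our count, like theirs, is a union bound in which a list of
length $m\ell$ is split into $m$ lists of length $\ell$. The use of
level sets of an eigenvector is familiar from Perron--Frobenius theory.
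The invariance of step functions is classical \cite[Chapter 9]{BG}, and
\eqref{contract} is a bounded variation counterpart of the derivative
estimate of Butterley, Kiamari and Liverani \cite[\S2]{BKL}. Filling a
disc with eigenvalues by means of a series is also a standard device;
compare \cite{CI,Keller}. Finally, the statement of Lemma \ref{sphere}
is a special case of known inequalities for the chords of equilateral
polygons \cite{Exner,Luko}. None of these results is assumed below.

We fix notation and state the theorems in \S\ref{background}.
Theorem \ref{thm1} is proved in \S\ref{sec-mixing} and Theorem
\ref{thm2} in \S\ref{sec-rates}. These two sections are independent of
each other.

\section{Background and statement of results}\label{background}

\subsection{Mixing and non-mixing permutations}

Fix integers $m,N\geq2$. Put $I_j=[j/N,(j+1)/N)$ for $0\leq j<N$, and
read the index $j$ modulo $N$. A permutation $\sigma\in S_N$ acts on
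$[0,1)$ by translating each $I_j$ onto $I_{\sigma(j)}$. Throughout,
\[
 f(x)=mx\bmod 1,\qquad g=\sigma\circ f .
\]
The map $g$ preserves Lebesgue measure $\mu$. It is \emph{strongly
mixing} if $\mu(g^{-n}A\cap B)\to\mu(A)\mu(B)$ for all measurable $A$,
$B$. This implies that it is \emph{topologically mixing}: for non-empty
open $A$, $B$, the set $g^n(B)$ meets $A$ for all large $n$. We shall
prove each assertion of mixing in the strong sense, and each assertion
of non-mixing in the topological sense, so either meaning may be used
in the next statement.

\begin{theorem}[Byott--Holland--Zhang]\label{thm1}
\leavevmode
\begin{enumerate}
\item[(i)] If $m\nmid N$, then every $\sigma\in S_N$ makes
$\sigma\circ f$ mixing.
\item[(ii)] If $N=m\ell$ with $\ell\geq2$, then the proportion of
$\sigma\in S_N$ for which $\sigma\circ f$ is not mixing is positive.
For fixed $m$, it tends to $0$ as $\ell\to\infty$.
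\end{enumerate}
\end{theorem}

\subsection{The transfer operator}

The transfer operator $\LL=\LL_{\sigma\circ f}$ averages a function
over the $m$ preimages of a point:
\begin{equation}\label{defL}
 (\LL\phi)(\sigma(x))=\frac1m\sum_{d=0}^{m-1}
 \phi\Big(\frac{x+d}{m}\Big).
\end{equation}
For integrable $\phi$ and bounded measurable $\psi$, it satisfies
\begin{equation}\label{dual}
 \int(\LL\phi)\,\psi\,d\mu=\int\phi\,(\psi\circ g)\,d\mu,
 \qquad \LL(\psi\circ g)=\psi .
\end{equation}
In particular, $\LL$ preserves integrals and fixes constants.

We call the intervals $[i/(Nm^n),(i+1)/(Nm^n))$ in $[0,1)$ the
\emph{cells of level $n$}. By \eqref{defL}, if $\phi$ is constant on
the cells of level $n\geq1$, then $\LL\phi$ is constant on those of
level $n-1$. Hence $\LL$ preserves the $N$-dimensional space $V$ of
complex functions which are constant on each $I_j$. It also preserves
both summands of $V=\C\one\oplus V_0$, where $V_0$ consists of the
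functions in $V$ with integral zero. We write
$\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\mu)$.

Let $\BV$ be the Banach space of complex functions of bounded variation
on $[0,1)$, with norm $\|\phi\|_{\BV}=\|\phi\|_1+\var(\phi)$. We
identify functions which agree almost everywhere and use
right-continuous representatives. (The proofs are the same without this
identification.) It is clear from \eqref{defL} that $\LL$ is bounded on
$\BV$. The \emph{essential spectral radius} $r_{ess}$ is the infimum of
those $r\geq0$ for which every point of $\Spec(\LL|_{\BV})$ of modulus
greater than $r$ is isolated. The \emph{mixing rate} is
\[
 \tau_\sigma=\sup\{|\lambda| :
 \lambda\in\Spec(\LL|_{\BV}),\ \lambda\neq1\}.
\]

\subsection{The result on mixing rates}

\begin{theorem}[Byott--Holland--Zhang]\label{thm2}
\leavevmode
\begin{enumerate}
\item[(i)] We have $r_{ess}=1/m$ for all $m,N\geq2$ and all
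$\sigma\in S_N$.
\item[(ii)] Let $N>m$ and $\gcd(m,N)=1$. Then every $\sigma\in S_N$
satisfies
\[
 \tau_\sigma\leq\taumax:=\frac{\sin(m\pi/N)}{m\sin(\pi/N)} .
\]
If $\lambda$ is one of the numbers
\[
 (-1)^{m-1}e^{2\pi ij/N}\taumax\quad(0\leq j<N),
 \qquad (-1)^m\taumax,
\]
then there is a $\sigma$ for which $\lambda$ is an eigenvalue of
$\LL|_{\BV}$ and $\tau_\sigma=\taumax$. This eigenvalue is isolated
unless $N=m+1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The statement in \cite{BHZ} calls these eigenvalues isolated without
excepting $N=m+1$. The exception is necessary: in that case
$\taumax=1/m$, and Proposition \ref{spectrum} shows that no spectral
value of this modulus is isolated.
\end{remark}

\section{Permutations for which $\sigma\circ f$ is mixing}
\label{sec-mixing}

This section contains the proof of Theorem \ref{thm1}. Both parts rest
on the following lemma.

\subsection{What does non-mixing force?}

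\begin{lemma}\label{eigen}
If $g$ is not strongly mixing, then $u\circ g=\lambda u$ for some
non-constant $u\in V$ and some $\lambda$ with $|\lambda|=1$. As a
function on $\R/\Z$, this $u$ has period $1/m$.
\end{lemma}

\begin{proof}
Suppose that all eigenvalues of $\LL|_{V_0}$ have modulus less than
$1$. If $\phi$ is constant on the cells of some level $k$, then
$\LL^k\phi-\int\phi\,d\mu\in V_0$, so $\LL^n\phi\to\int\phi\,d\mu$
uniformly. Thus, for measurable $A$,
\[
 \int_{g^{-n}A}\phi\,d\mu=\int_A\LL^n\phi\,d\mu
 \longrightarrow\mu(A)\int\phi\,d\mu .
\]
Such $\phi$ are dense in $L^1$, so $g$ is strongly mixing, a
contradiction.

Hence $\LL u=\kappa u$ for some $u\in V_0$ with $\|u\|_2=1$ and some
$|\kappa|\geq1$. This $u$ is not constant, and
\[
 1\leq|\langle\LL u,u\rangle|=|\langle u,u\circ g\rangle|
 \leq\|u\|_2\,\|u\circ g\|_2=1 .
\]
Equality in the Cauchy--Schwarz inequality gives $u\circ g=\lambda u$
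with $|\lambda|=1$. This holds at every point, since both sides are
constant on the cells of level $1$. As $g$ has period $1/m$, so does
$u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(i)]
If $g$ is not strongly mixing, the function $u$ of Lemma \ref{eigen}
has a jump at some point $y\in\R/\Z$, and therefore also at $y+1/m$.
Both points are multiples of $1/N$, so $m\mid N$.
\end{proof}

\subsection{Counting non-mixing permutations as $\ell\to\infty$}

Now let $N=m\ell$ with $\ell\geq2$. Let $p(\ell,m)$ be the probability
that $g$ is not strongly mixing when $\sigma$ is chosen uniformly from
$S_N$.

\begin{lemma}\label{count}
We have $p(\ell,m)<11/\ell^{m-1}$.
\end{lemma}

\begin{proof}
A function in $V$ of period $1/m$ is given by the list of its values on
$I_0,\dots,I_{\ell-1}$. For $q\geq1$ and $1\leq r<\ell$ with
$qr\leq\ell$, let $U_{q,r}$ be the set of such functions whose list
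contains each $q$th root of unity exactly $r$ times and is otherwise
zero. We may place the $1$s anywhere, and then permute the other roots
of unity, so
\begin{equation}\label{K}
 K_{q,r}:=\sharp U_{q,r}\geq\binom{\ell}{r}(q-1)!\geq\ell .
\end{equation}

Suppose that $g$ is not strongly mixing. Take $u$ and $\lambda$ from
Lemma \ref{eigen}, and scale $u$ so that it takes the value $1$. Every
power of $\lambda$ is then a value of $u$, so $\lambda$ has finite
order $q$. The sets $A_k=\{u=\lambda^k\}$, $k\in\Z/q\Z$, are disjoint
and satisfy $g^{-1}A_{k+1}=A_k$. They therefore have equal measure, and
by periodicity each contains the same number $r$ of the intervals
$I_0,\dots,I_{\ell-1}$. Here $1\leq r<\ell$, since $u$ is not constant.
Thus $w=\sum_k e^{2\pi ik/q}\one_{A_k}$ lies in $U_{q,r}$, and
\begin{equation}\label{w}
 w\circ\sigma\circ f=e^{2\pi i/q}\,w .
\end{equation}

Now fix $q$, $r$ and $w\in U_{q,r}$, and let $\sigma$ be random. Then
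$w\circ\sigma$ is uniformly distributed over the distinct
rearrangements of the $N$ values of $w$. There are at least
$K_{q,r}^{\,m}$ of these, because the $m$ periods can be rearranged
separately. At most one satisfies \eqref{w}, because $f$ is onto.
Summing over $w$, $q$ and $r$, and using \eqref{K}, we get
\[
 p(\ell,m)\leq\sum_{q,r}K_{q,r}^{\,1-m}
 \leq\ell^{2-m}\sum_{q\geq1}\frac1{(q-1)!}
 \sum_{r=1}^{\ell-1}\binom{\ell}{r}^{-1}.
\]
The sum over $q$ is $e$. In the sum over $r$, the terms with
$r\in\{1,\ell-1\}$ contribute at most $2/\ell$, and the others at most
$(\ell-1)/\binom{\ell}{2}=2/\ell$. Hence
$p(\ell,m)\leq4e\,\ell^{1-m}$, and $4e<11$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(ii)]
In view of Lemma \ref{count}, we need only exhibit one non-mixing
permutation. Let $\sigma$ map $\{0,1,\dots,m-1\}$ onto
$\{0,\ell,\dots,(m-1)\ell\}$, and put
$E=I_0\cup I_\ell\cup\dots\cup I_{(m-1)\ell}$. Then
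$f(E)=I_0\cup\dots\cup I_{m-1}$, so $g(E)=E$. As $E$ contains $I_0$ and
misses $I_1$, the map $g$ is not topologically mixing.
\end{proof}

\section{The worst mixing rate for $mx\bmod 1$}\label{sec-rates}

We first reduce the spectral problem to $V$, which proves Theorem
\ref{thm2}(i). We then compute the action of $\LL$ on $V$ to obtain
Theorem \ref{thm2}(ii).

\subsection{Reduction to step functions}

\begin{proposition}\label{spectrum}
For all $m,N\geq2$ and $\sigma\in S_N$,
\[
 \Spec(\LL|_{\BV})=\{\lambda\in\C:|\lambda|\leq1/m\}\cup\Spec(\LL|_V).
\]
\end{proposition}

\begin{proof}
Let $v(\phi)=\sum_j\var(\phi|_{I_j})$, a seminorm with kernel $V$. It
is equivalent to the quotient norm on $\BV/V$. Indeed,
$v(\phi)\leq\|\phi\|_{\BV}$, and if we subtract an element of $V$ to
make $\phi$ vanish at every $j/N$, then
$\sup_{I_j}|\phi|\leq\var(\phi|_{I_j})$ and so
$\|\phi\|_{\BV}\leq3v(\phi)$. The intervals $(I_k+d)/m$, for
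$0\leq k<N$ and $0\leq d<m$, are the cells of level $1$. They are
disjoint and each lies in some $I_j$, so \eqref{defL} gives
\begin{equation}\label{contract}
 v(\LL\phi)\leq\frac1m\sum_{k,d}\var\big(\phi|_{(I_k+d)/m}\big)
 \leq\frac1m\,v(\phi).
\end{equation}
For $|\lambda|>1/m$, the operator $\lambda-\LL$ is therefore invertible
on $\BV/V$. It follows that it is invertible on $\BV$ if and only if it
is invertible on $V$.

Now let $|\lambda|<1/m$ and $\psi(x)=e^{2\pi ix}$, so that $\LL\psi=0$
by \eqref{defL}. Since $g^n$ is affine on each of the $Nm^n$ cells of
level $n$, we have $\var(\psi\circ g^n)\leq(2\pi+2)Nm^n$. Hence
\[
 \phi=\sum_{n\geq0}\lambda^n\,\psi\circ g^n
\]
converges in $\BV$. By \eqref{dual} we have $\LL\phi=\lambda\phi$, and
$\phi\neq0$ because $\phi-\lambda\,\phi\circ g=\psi$. The spectrum is
closed, so it contains the closed disc of radius $1/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
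As $\Spec(\LL|_V)$ is finite, the non-isolated points of
$\Spec(\LL|_{\BV})$ are exactly those of the disc $|\lambda|\leq1/m$.
\end{proof}

\subsection{Computation of the extreme eigenvalues}

Assume now that $N>m$ and $\gcd(m,N)=1$. For an $N$th root of unity
$z$, let $\chi_z\in V$ take the value $z^j$ on $I_j$. The $\chi_z$ with
$z\neq1$ form an orthonormal basis of $V_0$.

\begin{lemma}\label{fourier}
If $z^N=1$, then
\begin{equation}\label{key}
 \LL\chi_{z^m}=c(z)\,\chi_z\circ\sigma^{-1},
 \qquad\text{where}\quad c(z)=\frac1m\sum_{d=0}^{m-1}z^{-d}.
\end{equation}
\end{lemma}

\begin{proof}
The map $g$ sends $I_j$ bijectively onto the union of the intervals
$I_{\sigma(mj+d)}$, $0\leq d<m$. For each $d$, the substitution
$k=mj+d$ is a bijection of $\Z/N\Z$. Thus
\[
 \LL\chi_{z^m}
 =\frac1m\sum_{d}\sum_{j}z^{mj}\,\one_{I_{\sigma(mj+d)}}
 =\frac1m\sum_{d}z^{-d}\sum_{k}z^k\,\one_{I_{\sigma(k)}}.\qedhere
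\]
\end{proof}

Put $\omega=e^{2\pi i/N}$. Summing the geometric series, we find
\begin{equation}\label{comega}
 c(\omega)=e^{-\pi i(m-1)/N}\,\taumax .
\end{equation}
In particular $\taumax<1$, since $c(\omega)$ is an average of distinct
points of the unit circle. Also $\sin(m\pi/N)\geq\sin(\pi/N)$, so
$\taumax\geq1/m$, with equality only when $N=m+1$.

\begin{lemma}\label{sphere}
If $z^N=1$ and $z\neq1$, then $|c(z)|\leq\taumax$.
\end{lemma}

\begin{proof}
Let $t=|\omega-1|/|z-1|\leq1$, and consider the points
\[
 P_d=\big(tz^d,\sqrt{1-t^2}\,\big)
\]
on the unit sphere of $\C\times\R$. Points at spherical distance
$\theta\in[0,\pi]$ are joined by a chord of length $2\sin(\theta/2)$.
The chord $P_dP_{d+1}$ has length $t|z-1|=2\sin(\pi/N)$, so its ends
are at spherical distance $2\pi/N$. Since $P_N=P_0$, the triangle
inequality bounds the spherical distance from $P_0$ to $P_m$ by
$2\pi\min(m,N-m)/N$, which is at most $\pi$. Hence
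$t|z^m-1|\leq2\sin(m\pi/N)$, and
\[
 |c(z)|=\frac{t\,|z^m-1|}{m\,t\,|z-1|}
 \leq\frac{\sin(m\pi/N)}{m\sin(\pi/N)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
As $z$ runs through the $N$th roots of unity other than $1$, both
$\chi_{z^m}$ and $\chi_z\circ\sigma^{-1}$ run through orthonormal bases
of $V_0$. By Lemmas \ref{fourier} and \ref{sphere}, $\LL|_{V_0}$ has
$L^2$ operator norm at most $\taumax$. Since $V=\C\one\oplus V_0$ and
$\taumax\geq1/m$, Proposition \ref{spectrum} gives
$\tau_\sigma\leq\taumax$.

To realise the listed eigenvalues, take $z=\omega$ in \eqref{key} and
write $\chi=\chi_{\omega^m}$. First define $\sigma$ by
$\sigma^{-1}(k)=mk+b$, where $b\in\Z/N\Z$. Then
\[
 \LL\chi=\omega^b\,c(\omega)\,\chi .
\]
By \eqref{comega}, as $b$ varies this eigenvalue runs through $\taumax$
times all the $N$th roots of $(-1)^{m-1}$. These roots are the numbers
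$(-1)^{m-1}\omega^j$, because $N$ is odd whenever $m$ is even.

Next define $\sigma$ by $\sigma^{-1}(k)=-mk$. Then \eqref{key} and its
complex conjugate read
\[
 \LL\chi=c(\omega)\,\overline{\chi},\qquad
 \LL\overline{\chi}=\overline{c(\omega)}\,\chi .
\]
The functions $\chi$ and $\overline{\chi}$ are independent, as
$\omega^m$ has order $N\geq3$. On their span, $\LL$ has the eigenvalues
$\pm|c(\omega)|=\pm\taumax$, one of which is $(-1)^m\taumax$.

Each eigenvalue found has modulus $\taumax<1$, so
$\tau_\sigma=\taumax$ for these permutations. If $N\neq m+1$, then
$\taumax>1/m$ and the eigenvalues are isolated by Proposition
\ref{spectrum}.
\end{proof}

\begin{remark}
The same argument recovers the formula of \cite[Theorem 4]{BLZ} when
$N>m$ and $m\nmid N$. Write $m=sh$ and $N=sn$ with $s=\gcd(m,N)$, so
that $f$ is multiplication by $s$ followed by multiplication by $h$.
The transfer operator of the first factor does not increase $L^2$
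norms, and maps $V_0$ into the corresponding space for $n$
subintervals. Applying the two lemmas above to the pair $(h,n)$ gives
\[
 \tau_\sigma\leq\frac{\sin(h\pi/n)}{h\sin(\pi/n)} .
\]
For $\zeta=e^{2\pi i/n}$, the transfer operator of $f$ sends
$\chi_{\zeta^h}$ to a scalar of exactly this modulus times a function
taking each $n$th root of unity on $s$ of the $I_j$. That function is a
rearrangement of $\chi_{\zeta^h}$, and a permutation $\sigma$ which
undoes the rearrangement attains the bound.
\end{remark}

\end{document}
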